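\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_t^2}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\lz}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title[Inverse source problem with kinetic boundary conditions]
{A short proof of Lipschitz stability for an inverse source problem of the wave equation with kinetic boundary conditions}
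\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorfi, El Guermai, Maniar and Zouhair proved that two forcing terms in a wave equation with a kinetic boundary condition can be recovered, with Lipschitz stability, from one flux measurement on the Dirichlet part of the boundary. We give a short, self-contained proof of their theorem and of the Carleman estimate behind it. One pointwise identity is used twice, in the bulk and on the surface. The surface contribution is multiplied by a small constant, and the coupling is treated as a lower-order term. This also removes a restriction on the weight function. As a result, stability and observability hold in a time that does not depend on the surface wave speed and is optimal for the annulus.
\end{abstract}

\maketitle

\section{Introduction}

When the boundary of a vibrating medium has mass and tension of its own, it carries waves, which are driven by the flux coming from the interior. The boundary condition is then itself a wave equation, and is called kinetic or dynamic. We write $\sqrt d$ for the wave speed in the interior and $\sqrt\delta$ for the speed along the boundary.

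Let $\Omega\subset\R^n$ be the region between an outer wall $\Gamma^0$ and a strongly convex obstacle with boundary $\Gamma^1$, and let $\nu$ be the outward unit normal on $\Gamma=\Gamma^0\cup\Gamma^1$. Given $T>0$, $q_\Omega\in L^\infty(\Omega)$ and $q_\Gamma\in L^\infty(\Gamma^1)$, consider
\begin{equation}\label{sys}
\begin{cases}
\ptt y-d\Delta y+q_\Omega y=f & \text{in }\Omega\times(0,T),\\
\ptt y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\pnu y+q_\Gamma y_\Gamma=g,\quad y_\Gamma=y|_{\Gamma^1} & \text{on }\Gamma^1\times(0,T),\\
y=0 & \text{on }\Gamma^0\times(0,T),\\
(y,y_\Gamma)=(\pt y,\pt y_\Gamma)=(0,0) & \text{at }t=0.
\end{cases}
\end{equation}
The inverse problem is to recover both $f$ and $g$ from $\pnu y$ on a part $\gamma$ of $\Gamma^0$. Chorfi, El Guermai, Maniar and Zouhair \cite[Theorem 4.1]{CEMZ} proved that this problem is Lipschitz stable in a class of admissible sources, provided that $\delta>d$ and $T$ exceeds an explicit time $T_*$. Our aim is a simpler proof of that theorem (see Theorem \ref{thm:stab}).

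The use of Carleman estimates in such problems goes back to Bukhgeim and Klibanov \cite{BK}. For static boundary conditions, global Lipschitz stability is proved in \cite{IY}, and Huang, Imanuvilov and Yamamoto \cite{HIY} showed how to dispense with cut-off functions. For kinetic conditions, a Carleman estimate was proposed by Gal and Tebou \cite{GT}, and observability in an annulus was studied through resolvent estimates in \cite{BDEM}. The estimate of \cite{GT} was corrected and sharpened in \cite{CEMZ} by means of a weight built from the gauge of the obstacle. Such weights had been used for transmission problems \cite{BMO} and, by Mercado and Morales \cite{MM}, for a Schr\"odinger equation with a dynamic boundary condition. See also the review \cite{CMM}.

Most of the work in \cite{CEMZ}, the only earlier proof known to us, lies in the Carleman estimate. Two scalar products are expanded into fourteen integrals, and the coupling terms are followed until they cancel. Two auxiliary multiplier estimates are then needed, as well as a splitting of the space-time cylinder and a splitting of the time interval. We replace these steps by two observations.
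\begin{itemize}
\item The bulk and surface equations are instances of one wave equation on a manifold, so one pointwise identity serves for both. With a free zeroth-order coefficient in the multiplier, each positivity check reduces to completing a square.
\item No cancellation between the two equations is needed. The flux of the bulk identity already controls $\pnu y$ on $\Gamma^1$ with a large factor, so $d\pnu y$ can be regarded as a source in the surface equation. We are then free to multiply the surface inequality by a small constant $\varepsilon$, which makes its unfavourable term harmless.
\end{itemize}
The second observation is the new ingredient. It also lowers $T_*$ to a time $T_0$ that is independent of $\delta$, whereas $T_*\to\infty$ as $\delta\downarrow d$. The other ingredients are known. The weight, and the use of a zeroth-order multiplier on the surface, are taken from \cite{CEMZ}. Pointwise weighted identities with a free coefficient are classical \cite{LTZ,FLZ}; see \cite{Shao} for a Lorentzian formulation and \cite{Ma} for a recent short derivation. The passage from the Carleman estimate to stability follows \cite{IY,HIY}, as it does in \cite{CEMZ}. We prove everything needed for Theorem \ref{thm:stab}, apart from standard facts on Sobolev spaces, elliptic regularity and semigroups.

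Section \ref{sec2} fixes the spaces and the weights. The Carleman estimate is proved in Section \ref{sec3} and the stability theorem in Section \ref{sec4}. Section \ref{sec5} deduces observability and shows that $T_0$ is optimal for the annulus. Section \ref{sec6} discusses what remains open.

\section{General setting}\label{sec2}

As in \cite{CEMZ}, $\Omega=\Omega_0\setminus\overline{\Omega_1}$, where $\Omega_0$ is a bounded open set of class $C^2$, $\Omega_1$ is an open convex set, and $0\in\Omega_1\subset\overline{\Omega_1}\subset\Omega_0$. We put $\Gamma^k=\partial\Omega_k$ and assume that $\Gamma^1$ is of class $C^4$ with positive principal curvatures. Functions are real-valued, and the usual measures are omitted from integrals.

\subsection{Functional spaces}
Let $\cH=L^2(\Omega)\times L^2(\Gamma^1)$ and
\[
\cE^k=\{(y,y_\Gamma)\in H^k(\Omega)\times H^k(\Gamma^1):\ y|_{\Gamma^0}=0,\ y|_{\Gamma^1}=y_\Gamma\},\quad k=1,2,\qquad \cE=\cE^1.
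\]
We write $y$ for the pair $(y,y_\Gamma)$, and $q=(q_\Omega,q_\Gamma)$, $F=(f,g)$. The form $d\int_\Omega\nabla y\cdot\nabla v+\delta\int_{\Gamma^1}\nabla_\Gamma y\cdot\nabla_\Gamma v$ on $\cE$ defines the nonnegative self-adjoint operator
$\cA y=(-d\Delta y,\,-\delta\Delta_\Gamma y+d\pnu y)$ in $\cH$. Its domain is $\cE^2$. Indeed, if $y\in\cE$ and $\cA y\in\cH$, then $\pnu y\in H^{-1/2}(\Gamma^1)$, and elliptic regularity gives successively $y_\Gamma\in H^{3/2}(\Gamma^1)$, $y\in H^2(\Omega)$ and $y_\Gamma\in H^2(\Gamma^1)$. The first three lines of \eqref{sys} become
\begin{equation}\label{abs}
\ptt y+\cA y+qy=F.
\end{equation}
If $F\in H^1(0,T;\cH)$, semigroup theory \cite[Section 4.2]{Pazy} shows that the solution of \eqref{sys} satisfies
\begin{equation}\label{reg}
y\in C^2([0,T];\cH)\cap C^1([0,T];\cE)\cap C([0,T];\cE^2).
\end{equation}

A \emph{finite-energy solution} on an interval $I$ is a function $y\in C(I;\cE)\cap C^1(I;\cH)$ that satisfies \eqref{abs} weakly, with $F\in L^2(I;\cH)$. For $\chi\in C_c^\infty$ supported in the interior of $I$, the equation gives $\int\chi y\dd t\in\cE^2$. Thus $\pnu y$ is defined as a distribution in $t$ with values in $L^2(\Gamma)$. The $L^2$ norm of a distribution that is not in $L^2$ is understood to be $+\infty$.

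\subsection{Weight functions}
Let $\mu(x)=\inf\{r>0: x\in r\Omega_1\}$ be the gauge of $\Omega_1$, and let $\psi_0=\mu^2$. The following facts are known \cite{MM,CEMZ}; we recall the proof.

\begin{proposition}\label{prop:w}
The function $\psi_0$ belongs to $C^4(\overline\Omega)$, and
\begin{itemize}
\item[(i)] $\psi_0\geq1$ and $\nabla\psi_0\neq0$ in $\overline\Omega$;
\item[(ii)] $\psi_0=1$ and $a:=-\pnu\psi_0=|\nabla\psi_0|>0$ on $\Gamma^1$;
\item[(iii)] for some $\rho>0$, $\nabla^2\psi_0(\xi,\xi)\geq2\rho|\xi|^2$ in $\overline\Omega$ for all $\xi\in\R^n$.
\end{itemize}
\end{proposition}

\begin{proof}
The gauge is convex and positively homogeneous of degree one, and it is $C^4$ away from $0$ by the implicit function theorem. Since $\Omega_1=\{\mu<1\}$ and $x\cdot\nabla\psi_0=2\psi_0$, we get (i) and (ii). Both terms of
$\nabla^2\psi_0(\xi,\xi)=2(\nabla\mu\cdot\xi)^2+2\mu\nabla^2\mu(\xi,\xi)$
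are nonnegative. On $\Gamma^1$, the first is positive unless $\xi$ is tangent, and for tangent $\xi\neq0$ the second is positive by the curvature assumption. As $\nabla^2\psi_0$ is homogeneous of degree zero, (iii) follows.
\end{proof}

Fix any $\rho$ as in (iii). For $0<\beta<\rho d$ and $s,\lambda\geq1$, set
\begin{equation}\label{weights}
\psi=\psi_0(x)-\beta t^2+C_1,\qquad \varphi=e^{\lambda\psi},\qquad \sigma=s\lambda\varphi,
\end{equation}
where the constant $C_1$ makes $\psi>1$ on $\overline\Omega\times[-T,T]$. Then $\varphi\geq\lambda$, so that
\begin{equation}\label{sig}
\sigma\geq s\lambda^2 .
\end{equation}
On $\Gamma^1$, the functions in \eqref{weights} depend only on $t$.

\section{Carleman estimate}\label{sec3}

We use the notation
\[
\gamma=\{x\in\Gamma:\pnu\psi_0(x)\geq0\}\subset\Gamma^0,\qquad C'=\min_{\Gamma^1}a,\qquad
D(v)=|\pt v|^2+|\nabla v|^2+\sigma^2v^2,
\]
and $X_T=X\times(-T,T)$ for any set $X$. On $\Gamma^1$, $D(v)$ contains the full gradient, $|\nabla v|^2=|\pnu v|^2+|\nabla_\Gamma v|^2$. In this section the potentials are bounded and may depend on $t$.

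\begin{theorem}\label{thm:carl}
Let $\delta>d$ and $0<\beta<\rho d$. There are constants $C,s_1,\lambda_1\geq1$ with the following property. If $s\geq s_1$, $\lambda\geq\lambda_1$, and $y\in H^2(-T,T;\cH)\cap L^2(-T,T;\cE)$ satisfies \eqref{abs} with $(f,g)\in L^2(-T,T;\cH)$, then
\begin{equation}\label{carl}
\begin{split}
\int_{\Omega_T}\sigma e^{2s\varphi}D(y)+\int_{\Gamma^1_T}\sigma e^{2s\varphi}D(y)
\leq{}& C\int_{\Omega_T}e^{2s\varphi}f^2+C\int_{\Gamma^1_T}e^{2s\varphi}g^2+C\int_{\gamma_T}\sigma e^{2s\varphi}|\pnu y|^2\\
&+C\sum_{t=\pm T}\Big(\int_\Omega\sigma e^{2s\varphi}D(y)+\int_{\Gamma^1}\sigma e^{2s\varphi}\big(|\pt y|^2+\sigma^2y^2\big)\Big).
\end{split}
\end{equation}
If $\delta\leq d$, the same holds with $C\int_{\Gamma^1_T}\sigma e^{2s\varphi}|\nabla_\Gamma y|^2$ added to the right-hand side. The constants depend on $q$ only through $\|q\|_\infty$.
\end{theorem}

\begin{remark}\label{rem:comp}
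In \cite[Theorem 3.1]{CEMZ} the right-hand side is the same, but on the left the surface term $\sigma e^{2s\varphi}|\nabla_\Gamma y|^2$ has the coefficient $K=C'd(\delta-d)-8\beta\delta$. For $\delta>d$, \eqref{carl} implies that estimate and controls this term even when $K\leq0$. For $\delta\leq d$ we have $K<0$, and Theorem \ref{thm:carl} gives that estimate with a small constant in front of the positive terms on the left. This constant cannot be dropped in general (see Section \ref{sec6}). The case $\delta\leq d$ plays no role in the stability theorem.
\end{remark}

\subsection{Proof of Theorem \ref{thm:carl}}
Since $\cA y\in L^2(-T,T;\cH)$, we have $y\in L^2(-T,T;\cE^2)$. Hence $y\in H^2(\Omega_T)$ and $y_\Gamma\in H^2(\Gamma^1_T)$, which justifies the computations below. Put $\ell=s\varphi$ and $z=e^\ell y$. The letters $C$ and $c_0$ denote positive constants independent of $s$, $\lambda$ and $y$. As $\nabla_{t,x}\ell=\sigma\nabla_{t,x}\psi$,
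\begin{equation}\label{equiv}
C^{-1}D(z)\leq e^{2\ell}D(y)\leq CD(z).
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Step 1: A pointwise identity.}
Let $(M,c)$ be either $(\Omega,d)$ or $(\Gamma^1,\delta)$. In this step $\nabla$ is the gradient of $M$, while $\dv$ and $\nabla^2_{t,x}$ are the divergence and the Hessian of $\R\times M$. Write
\begin{gather*}
\nabla^*v=(\pt v,-c\nabla v),\qquad \Box v=\dv\nabla^*v,\qquad
\lz vw=\pt v\,\pt w-c\nabla v\cdot\nabla w,\\
H_\ell(v)=\nabla^2_{t,x}\ell\,(\nabla^*v,\nabla^*v),\qquad b=\lz\psi\psi,
\end{gather*}
and define $H_\psi$ in the same way as $H_\ell$. Given $\kappa\in C^1(\overline M)$, independent of $s$ and $\lambda$, set
\begin{gather*}
m=\Box\ell+\kappa\sigma,\qquad N=-2\lz\ell z-mz,\qquad L=\lz zz-\lz\ell\ell z^2,\\
V=N\nabla^*z+L\nabla^*\ell,\qquad Q=\kappa\sigma L+2H_\ell(z)+2H_\ell(\ell)z^2 .
\end{gather*}
The product rule gives
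\begin{align*}
\lz Nz&=-2H_\ell(z)-\lz\ell{\lz zz}-m\lz zz-z\lz mz,\\
\lz L\ell&=\lz\ell{\lz zz}-2H_\ell(\ell)z^2+\lz\ell\ell z\,(N+mz).
\end{align*}
Substituting these into $\dv V=N\Box z+\lz Nz+L\Box\ell+\lz L\ell$, we obtain
\begin{equation}\label{id}
N\,Pz=\dv V+Q+z\lz mz,\qquad\text{where } Pz=\Box z+\lz\ell\ell z .
\end{equation}
On the other hand, $Pz+N=e^\ell\Box y-\kappa\sigma z$, and therefore
\[
N\,Pz+\tfrac12N^2\leq\tfrac12(Pz+N)^2\leq e^{2\ell}|\Box y|^2+\kappa^2\sigma^2z^2.
\]
From $m=\sigma(\Box\psi+\lambda b+\kappa)$ we get $|m|\leq C\lambda\sigma$ and $|\nabla_{t,x}m|\leq C\lambda^2\sigma$. Hence \eqref{id} yields
\begin{equation}\label{pw}
\dv V+Q+\tfrac12N^2\leq e^{2\ell}|\Box y|^2+C\lambda^2D(z).
\end{equation}
Finally, $H_\ell(v)=\sigma H_\psi(v)+\lambda\sigma\lz\psi v^2$, so that
\begin{equation}\label{Q}
Q\geq\sigma\big[\kappa\lz zz+2H_\psi(z)\big]+\sigma^3\big[2\lambda b^2-\kappa b+2H_\psi(\psi)\big]z^2 .
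\end{equation}
From now on, the quantities attached to $(\Gamma^1,\delta)$ carry the subscript $\Gamma$, and the others refer to $(\Omega,d)$.

\medskip
\noindent$\bullet$ \textbf{Step 2: Bulk terms.}
Take $\kappa=2(\rho d+\beta)$. By Proposition \ref{prop:w}, $H_\psi(v)\geq-2\beta|\pt v|^2+2\rho d^2|\nabla v|^2$. Since $|\pt\psi|^2=b+d|\nabla\psi_0|^2$, \eqref{Q} gives
\[
Q\geq2(\rho d-\beta)\sigma\big(|\pt z|^2+d|\nabla z|^2\big)
+\sigma^3\big[4d(\rho d-\beta)|\nabla\psi_0|^2+2\lambda b^2-(\kappa+4\beta)b\big]z^2 .
\]
Completing the square, we find $2\lambda b^2-(\kappa+4\beta)b\geq-C/\lambda$. Thus, for large $\lambda$,
\begin{equation}\label{bulk}
Q\geq c_0\sigma D(z)\qquad\text{in }\Omega_T .
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Step 3: Boundary terms.}
The outward flux of $V$ through $\Gamma_T$ is $V_\nu=-d(N\pnu z+L\pnu\ell)$. On $\Gamma^0_T$ we have $z=0$, so $N=2d\,\pnu\ell\,\pnu z$ and $L=-d|\pnu z|^2$. Hence
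\begin{equation}\label{dir}
V_\nu=-d^2\sigma\,\pnu\psi_0\,e^{2\ell}|\pnu y|^2\qquad\text{on }\Gamma^0_T,
\end{equation}
which is nonnegative outside $\gamma_T$. On $\Gamma^1_T$ we have $\nabla\ell=-\sigma a\nu$ and $b_\Gamma=|\pt\psi|^2$, so
\begin{align*}
N&=N_\Gamma-2d\sigma a\,\pnu z-(m-m_\Gamma)z,\\
L&=|\pt z|^2-d|\pnu z|^2-d|\nabla_\Gamma z|^2+\sigma^2(da^2-b_\Gamma)z^2 .
\end{align*}
It follows that
\begin{equation}\label{flux}
\begin{split}
V_\nu={}&d\sigma a\big[d|\pnu z|^2+|\pt z|^2-d|\nabla_\Gamma z|^2+\sigma^2(da^2-b_\Gamma)z^2\big]\\
&-dN_\Gamma\pnu z+d(m-m_\Gamma)z\,\pnu z .
\end{split}
\end{equation}
The main obstacle is the negative term $-d|\nabla_\Gamma z|^2$. We remove it by using the surface equation to trade a fraction $\theta$ of $|\pt z|^2$ for $\theta\delta|\nabla_\Gamma z|^2$. Fix $\theta\in(0,1)$, with $\theta\delta>d$ if $\delta>d$, and put
\[
\varepsilon=\frac{(1-\theta)dC'}{8\beta},\qquad \kappa_\Gamma=-\frac{\theta da}{\varepsilon}.
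\]
On the surface, $H_\psi(v)$ equals $-2\beta|\pt v|^2$, so \eqref{Q} reads
\[
\varepsilon Q_\Gamma\geq\sigma\big[\theta da\big(\delta|\nabla_\Gamma z|^2-|\pt z|^2\big)-4\varepsilon\beta|\pt z|^2\big]
+\sigma^3\big[2\varepsilon\lambda b_\Gamma^2+(\theta da-4\varepsilon\beta)b_\Gamma\big]z^2 .
\]
For the second line of \eqref{flux}, we have
\[
\tfrac\varepsilon2N_\Gamma^2-dN_\Gamma\pnu z\geq-\tfrac{d^2}{2\varepsilon}|\pnu z|^2,\qquad
|(m-m_\Gamma)z\,\pnu z|\leq C\lambda D(z).
\]
Adding up, we obtain
\begin{align*}
V_\nu+\varepsilon Q_\Gamma+\tfrac\varepsilon2N_\Gamma^2\geq{}&
\sigma\Big[d^2a|\pnu z|^2+\big((1-\theta)da-4\varepsilon\beta\big)|\pt z|^2+(\theta\delta-d)da|\nabla_\Gamma z|^2\Big]\\
&+\sigma^3\Big[d^2a^3+2\varepsilon\lambda b_\Gamma^2-\big((1-\theta)da+4\varepsilon\beta\big)b_\Gamma\Big]z^2-C\lambda D(z).
\end{align*}
If $\delta>d$, the three coefficients in the first bracket are positive, by the choice of $\theta$ and $\varepsilon$. Completing the square shows that the second bracket is at least $d^2a^3-C/\lambda$. Thus, for large $\lambda$,
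\begin{equation}\label{surf}
V_\nu+\varepsilon Q_\Gamma+\tfrac\varepsilon2N_\Gamma^2\geq(c_0\sigma-C\lambda)D(z)\qquad\text{on }\Gamma^1_T .
\end{equation}
If $\delta\leq d$, this holds after adding $C\sigma|\nabla_\Gamma z|^2=C\sigma e^{2\ell}|\nabla_\Gamma y|^2$ to the left-hand side, which accounts for the extra term in the theorem.

\medskip
\noindent$\bullet$ \textbf{Step 4: Integration.}
By \eqref{abs} and \eqref{equiv},
\[
e^{2\ell}|\Box y|^2\leq2e^{2\ell}f^2+CD(z)\ \text{ in }\Omega_T,\qquad
e^{2\ell}|\Box_\Gamma y|^2\leq2e^{2\ell}g^2+CD(z)\ \text{ on }\Gamma^1_T .
\]
In the second inequality the coupling term $d\pnu y$ has been included in $CD(z)$. The time component of $V$ satisfies $|V^t|\leq C\sigma D(z)$, because $\lambda\leq\sigma$. That of $V_\Gamma$ is
\[
V_\Gamma^t=-\pt\ell\,\big(|\pt z|^2+\delta|\nabla_\Gamma z|^2+|\pt\ell|^2z^2\big)-m_\Gamma z\,\pt z .
\]
Since $\pt\ell<0$ at $t=T$ and $\pt\ell>0$ at $t=-T$, we have
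\[
\pm V^t_\Gamma\geq-|m_\Gamma z\,\pt z|\geq-C\sigma e^{2\ell}\big(|\pt y|^2+\sigma^2y^2\big)\qquad\text{at }t=\pm T.
\]
Now integrate the bulk version of \eqref{pw} over $\Omega_T$, and add $\varepsilon$ times the integral of the surface version over $\Gamma^1_T$. The manifold $\Gamma^1$ has no boundary, so the divergence theorem and \eqref{bulk}, \eqref{dir}, \eqref{surf} give
\[
\int_{\Omega_T}(c_0\sigma-C\lambda^2)D(z)+\int_{\Gamma^1_T}(c_0\sigma-C\lambda^2)D(z)\leq\mathcal R,
\]
where $\mathcal R$ is the right-hand side of \eqref{carl}. By \eqref{sig}, $C\lambda^2\leq c_0\sigma/2$ for large $s$, uniformly in $\lambda$. In view of \eqref{equiv}, the theorem is proved.\qed

\section{Lipschitz stability for the inverse source problem}\label{sec4}

For $C_0>0$, the admissible set $\mathcal S(C_0)$ of \cite{CEMZ} consists of the pairs $(f,g)\in H^1(0,T;\cH)$ such that
\[
|\pt f(x,t)|\leq C_0|f(x,0)|\ \text{ a.e. in }\Omega\times(0,T),\qquad
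|\pt g(x,t)|\leq C_0|g(x,0)|\ \text{ a.e. on }\Gamma^1\times(0,T).
\]
Define
\[
T_0=\Big(\frac{\max_{\overline\Omega}\psi_0-1}{\rho d}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:stab}
Let $\delta>d$, $T>T_0$ and $C_0>0$. There is a constant $C$, depending only on $\Omega$, $d$, $\delta$, $T$, $C_0$ and $\|q\|_\infty$, such that for every $(f,g)\in\mathcal S(C_0)$ the solution of \eqref{sys} satisfies
\begin{equation}\label{stab}
\|f\|_{L^2(\Omega\times(0,T))}+\|g\|_{L^2(\Gamma^1\times(0,T))}\leq C\|\pt\pnu y\|_{L^2(\gamma\times(0,T))}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{CEMZ} is the same statement, for regular solutions and for $T>T_*$, where
\[
T_*=T_0\max\Big\{1,\Big(\frac{8\rho\delta}{C'(\delta-d)}\Big)^{1/2}\Big\}\geq T_0 .
\]
It is therefore contained in Theorem \ref{thm:stab}.
\end{remark}

We deduce the theorem from the following proposition, which will also give observability.

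\begin{proposition}\label{prop:mid}
Let $\delta>d$, $T>T_0$ and $C_0>0$, and let $q$ be bounded and possibly time-dependent. Let $u$ be a finite-energy solution of $\ptt u+\cA u+qu=G$ on $[-T,T]$. Assume that each of the two components of $G$ satisfies
\begin{equation}\label{hyp}
|G(x,t)|\leq C_0|\pt u(x,0)|\quad\text{a.e.}
\end{equation}
Then $\|u(0)\|_\cE+\|\pt u(0)\|_\cH\leq C\|\pnu u\|_{L^2(\gamma_T)}$, with $C$ as in Theorem \ref{thm:stab}.
\end{proposition}

\begin{proof}
Fix $\tau\in(T_0,T)$, and then $\beta<\rho d$ with $\beta\tau^2>\max\psi_0-1$. We use Theorem \ref{thm:carl} on $(-\tau,\tau)$, with $\lambda=\lambda_1$ fixed. By the choice of $\beta$,
\[
p_1:=\max_{\overline\Omega}\varphi(\cdot,\pm\tau)<p_0:=\min_{\overline\Omega}\varphi(\cdot,0).
\]
Let $\|\cdot\|$ denote the norm of $L^2(-\tau,\tau;\cH)$. For $s\geq0$, put
\[
E_s(t)=\int_\Omega e^{2s\varphi}\big(|\pt u|^2+d|\nabla u|^2+u^2\big)+\int_{\Gamma^1}e^{2s\varphi}\big(|\pt u|^2+\delta|\nabla_\Gamma u|^2+u^2\big).
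\]

Suppose first that $u\in C^2([-\tau,\tau];\cE^2)$, without assuming \eqref{hyp}. Testing the equation with $e^{2s\varphi}\pt u\in\cE$, we find
\begin{equation}\label{en}
|E_s'(t)|\leq C(1+s)E_s(t)+\|e^{s\varphi}G(t)\|_\cH^2 ,
\end{equation}
since each derivative falling on the weight costs a factor $Cs$. Gr\"onwall's lemma, applied to \eqref{en} with $s=0$, shows that
\[
E_s(\pm\tau)\leq e^{2sp_1}E_0(\pm\tau)\leq Ce^{2sp_1}\big(E_0(0)+\|G\|^2\big).
\]
For $s\geq s_1$, integrate \eqref{en} over $(0,\tau)$ and bound $s\int_0^\tau E_s$ by \eqref{carl}. The terms at $t=\pm\tau$ are at most $Cs^3E_s(\pm\tau)$, so
\begin{equation}\label{lin}
E_s(0)\leq C\|e^{s\varphi}G\|^2+Cs^3e^{2sp_1}\big(E_0(0)+\|G\|^2\big)+Ce^{Cs}\|\pnu u\|^2_{L^2(\gamma_\tau)} .
\end{equation}

For a finite-energy solution, apply \eqref{lin} to $u_h=\eta_h*u$, where $\eta_h$ is a standard mollifier in $t$ and $h<T-\tau$. Both $u_h$ and $\cA u_h=\eta_h*(G-qu)-\ptt u_h$ are smooth in $t$ with values in $\cH$, so $u_h\in C^\infty([-\tau,\tau];\cE^2)$. As $h\to0$, its Cauchy data at $t=0$ converge to those of $u$ in $\cE\times\cH$, and its source $\eta_h*(G-qu)+qu_h$ converges to $G$ in $L^2(-\tau,\tau;\cH)$. Moreover $\|\pnu u_h\|_{L^2(\gamma_\tau)}\leq\|\pnu u\|_{L^2(\gamma_T)}$. Hence \eqref{lin} holds for $u$, with $\gamma_T$ in place of $\gamma_\tau$.

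We now use \eqref{hyp}. Since $\varphi(x,0)-\varphi(x,t)=\varphi(x,t)(e^{\lambda\beta t^2}-1)\geq\beta t^2$, we have
\[
\|e^{s\varphi}G\|^2\leq C_0^2E_s(0)\int_\R e^{-2s\beta t^2}\dd t\leq Cs^{-1/2}E_s(0).
\]
Also $E_0(0)+\|G\|^2\leq CE_0(0)\leq Ce^{-2sp_0}E_s(0)$. Therefore
\[
E_s(0)\leq C\big(s^{-1/2}+s^3e^{-2s(p_0-p_1)}\big)E_s(0)+Ce^{Cs}\|\pnu u\|^2_{L^2(\gamma_T)} .
\]
Fix $s$ so large that the first term on the right is at most $E_s(0)/2$. As $E_0(0)\leq E_s(0)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Extend $y$ and $F=(f,g)$ to $[-T,T]$ as even functions of $t$. Because $\pt y(0)=0$, the extension retains the regularity \eqref{reg} and satisfies \eqref{abs}. The potentials in \eqref{sys} do not depend on $t$, so $u=\pt y$ is a finite-energy solution with source $G=\pt F$, and $\pt u(0)=F(0)$. Admissibility of $F$ is exactly \eqref{hyp}. Since $\pnu y$ is even and continuous in $t$ with values in $L^2(\gamma)$, Proposition \ref{prop:mid} gives
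\[
\|F(0)\|_\cH\leq C\|\pnu u\|_{L^2(\gamma_T)}=\sqrt2\,C\|\pt\pnu y\|_{L^2(\gamma\times(0,T))}.
\]
Finally, admissibility implies $\|F(t)\|_\cH\leq(1+C_0T)\|F(0)\|_\cH$ for $0\leq t\leq T$. This proves \eqref{stab}.
\end{proof}

\section{Boundary controllability of the wave system}\label{sec5}

In \cite[Section 5]{CEMZ}, exact controllability from $\gamma$ is obtained by duality from an observability inequality, stated there for $T>2T_*$. That inequality holds for $T>2T_0$.

\begin{theorem}\label{thm:obs}
Let $\delta>d$ and $T>2T_0$, and let $q$ be bounded and possibly time-dependent. There is $C>0$ such that every finite-energy solution of $\ptt u+\cA u+qu=0$ on $[0,T]$ satisfies
\[
\|u(T)\|_\cE+\|\pt u(T)\|_\cH\leq C\|\pnu u\|_{L^2(\gamma\times(0,T))}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:mid} to $u(\cdot+T/2)$ on $[-T/2,T/2]$, with $G=0$. This bounds the energy at time $T/2$. The usual energy estimate, namely \eqref{en} with $s=0$, carries the bound to time $T$.
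\end{proof}

\begin{remark}\label{rem:sharp}
Let $n\geq2$ and $\Omega=\{1<|x|<R\}$. Then $\psi_0=|x|^2$, $\gamma=\Gamma^0$, $C'=2$, and we may take $\rho=1$. Thus
\[
T_0=\sqrt{(R^2-1)/d},\qquad T_*=2T_0\sqrt{\delta/(\delta-d)} .
\]
Here $T_0$ cannot be lowered, as the classical wave-packet argument shows (cf.\ \cite{Ral}). Let $T<T_0$ and choose $r>1$ with $r^2+dT^2<R^2$. Take a nonzero $\chi\in C_c^\infty(\R^n)$ supported close to $re_2$, and put
\[
v_j(x,t)=\chi(x-\sqrt d\,te_1)\sin\big(j(x_1-\sqrt d\,t)\big).
\]
For $|t|\leq T$, $v_j$ vanishes near $\Gamma$, and $(\ptt-d\Delta+q_\Omega)v_j$ is bounded uniformly in $j$. The time-independent source $(f_j,g_j)=(2\pt v_j(\cdot,0),0)$ is admissible and has norm of order $j$. Let $y_j$ be the corresponding solution of \eqref{sys}. Then
\[
w_j(t)=\pt y_j(t)-v_j(t)+v_j(-t)
\]
has zero Cauchy data and a bounded source, hence bounded energy. For the Dirichlet wave equation, the normal derivative is bounded in $L^2$ by the energy of the data and the $L^2$ norm of the source \cite{LLT}. Applying this to $w_j$, cut off away from $\Gamma^1$, we see that $\pt\pnu y_j=\pnu w_j$ is bounded in $L^2(\Gamma^0\times(0,T))$. So \eqref{stab} fails. In the same way, $v_j$ shows that observability fails in any time less than $2T_0$.
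\end{remark}

\section{Open problems}\label{sec6}

\subsection*{Open problem 6.1}
Observability for $\delta=d$, raised in \cite[Section 6]{CEMZ}, is not addressed here. We note only that \eqref{carl} fails in this case, even if the tangential term on the left is given the negative coefficient $K$ of Remark \ref{rem:comp}. Take $d=\delta=1$, $q=0$, $\Omega=\{1<|x|<2\}\subset\R^2$ and $\beta<1/8$, so that $K=-8\beta$. In polar coordinates, let
\[
y=\chi(r)e^{-j^{2/3}(r-1)}\cos\big(j(\vartheta-t)\big),
\]
where $\chi$ is smooth, equal to $1$ near $r=1$ and to $0$ near $r=2$. Then $g=j^{2/3}y$ and
$|f|\leq C\big(j^{4/3}+j^2(r-1)\big)e^{-j^{2/3}(r-1)}$.
Divide the supposed estimate by $j^2$ and let $j\to\infty$. With the weights evaluated on $\Gamma^1$, we would get
\[
(1-8\beta)\int_{-T}^T\sigma e^{2s\varphi}\dd t\leq C\int_{-T}^Te^{2s\varphi}\dd t+C\,\sigma e^{2s\varphi}\big|_{t=T},
\]
which is false for large $s$.

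\subsection*{Open problem 6.2}
Step 3 uses the fact that the kinetic boundary is a level set of $\psi_0$ on which $\pnu\psi_0<0$. It therefore does not cover the problem, also raised in \cite{CEMZ}, in which the whole boundary is kinetic. For obstacles other than balls, we do not know the optimal time in Theorem \ref{thm:stab}.

\end{document}
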